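\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{framed}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lin}{span}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\title{Four Configurations Account for the Strong Braess Paradox}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A nonatomic congestion game shows the strong Braess paradox if lowering costs or
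demands makes some population pay more in equilibrium. Fujishige, Goemans, Harks,
Peis and Zenklusen proved that matroid bases are immune to it and asked which other
families of strategy spaces are. Chen, Wang and Yu recently answered this by a
condition on possibly exponentially many collections of strategies, and placed the
recognition problem in coNP. We prove that a family is immune if and only if it
avoids \emph{four explicit configurations}, each formed by at most four strategies
of at most two populations. It follows that immunity is determined by the pairs of
populations, and that it can be decided in polynomial time from the lists of
strategies. None of the four configurations can be omitted. The proof shows that a
minimal obstruction, viewed as a face of a Minkowski sum of $\{0,1\}$-polytopes,
has dimension at most three.
\end{abstract}

\section{Introduction.}

In a \emph{nonatomic congestion game}, several populations of negligibly small
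players share a finite set of resources. Each population has a demand and a system
of subsets of resources, its strategies. A resource becomes more expensive as its
load grows, and a player pays for all resources in her strategy. In a \emph{Wardrop
equilibrium}~\cite{Wardrop}, only cheapest strategies are used. Equilibria are the
minimizers of a separable convex potential (Beckmann et al.~\cite{Beckmann}), and
the cost paid by a population is the same in all of them. In the best known case the
strategies are paths in a road network. In this paper they are arbitrary sets.

\subsection{Braess Paradox.}\label{sec:example}
Braess~\cite{Braess} observed that improving the middle arc of the Wheatstone network
can make every traveler slower. For networks with one origin and one destination,
this is essentially the only source of the phenomenon (Milchtaich~\cite{Milchtaich}).
General set systems have further sources.

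Write $ab$ for $\{a,b\}$, and consider one population with demand $6$ and strategies
\begin{equation}\label{eq:tetra}
af,\qquad abg,\qquad ab'g,\qquad bb'g .
\end{equation}
The cost of each of $a,b,b'$ equals its load, while $f$ and $g$ have constant costs
$4$ and $1$. If three units use $af$ and three use $bb'g$, then all four strategies
cost $7$, so this is an equilibrium. Now make $g$ free. If two units use each of the
last three strategies, then all four strategies cost $8$. Thus the improvement hurts
everybody. Yet, as we shall see, no three of these strategies can produce a paradox
on their own. One might expect ever larger examples of this kind, or examples that
need a long chain of interacting populations. We show that there are none, in the
sense made precise below.

\subsection{Our Results and Techniques.}
Fujishige, Goemans, Harks, Peis and Zenklusen~\cite{FGHPZ} speak of the \emph{weak}
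Braess paradox if a reduction of costs or demands raises the equilibrium cost of a
resource, and of the \emph{strong} one if it raises the equilibrium cost of a
population. By their main theorem, a family of set systems is immune to the weak
paradox exactly if the minimal strategies of each population are the bases of a
matroid. For the strong paradox this condition is sufficient, but it becomes necessary
only if one may also rearrange which resources the populations share. We consider the
strong paradox for a fixed family.

\paragraph{Forbidden Configurations.}
Give the resources positive weights and keep only the strategies of minimum weight of
each population. Our main result, Theorem~\ref{thm:main}, reads as follows.
\begin{framed}
\noindent
A family of set systems admits the strong Braess paradox if and only if, for some
positive weights, the remaining strategies of one or two populations form one of four
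fixed patterns. Each pattern has at most four strategies and prescribes them on at
most four resources.
\end{framed}
\noindent
Two patterns concern a single population: the three paths of the Wheatstone network,
and example~\eqref{eq:tetra}. The other two concern a pair of populations.

The proof is polyhedral. The paradox occurs if and only if some face of the polytope
of load vectors, exposed by positive weights, satisfies a linear equation of a certain
kind. We call such a face \emph{bad}. We then study a bad face all of whose proper
faces are not bad. Its facet normals turn out to be so restricted that it has dimension
at most three, and we determine the possibilities in dimensions one, two and three.

\paragraph{Recognition.}
Since the patterns have bounded size, we obtain Corollary~\ref{cor:pairs} and
Theorem~\ref{thm:poly}.
\begin{framed}
\noindent
A family is immune to the strong Braess paradox if and only if each of its subfamilies
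of at most two populations is immune. If the strategies are listed explicitly, immunity
can be decided in polynomial time.
\end{framed}
\noindent
The same four patterns decide whether an improvement can raise the total cost, and
whether equilibrium loads are always monotone in the demands. We also show that the
characterization cannot be simplified in the obvious ways. Every pattern is needed,
the weights cannot be dropped, and there is no finite list of excluded minors.

\subsection{Related Literature.}
Milchtaich~\cite{Milchtaich} showed that the immune undirected two-terminal networks
are the series-parallel ones. Chen, Diao and Hu~\cite{CDH} treated directed and
multicommodity networks. Polynomial recognition algorithms for directed networks are
due to Cenciarelli, Gorla and Salvo~\cite{CGS} and to Matsubayashi and Saito~\cite{MS}.
Their input is a graph, so they are not comparable to ours. Paradoxes caused by the
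interaction of populations appear already in the work of Fisk~\cite{Fisk}, and our
smallest pattern is the example used in~\cite[Section~4]{FGHPZ}. Cominetti, Dose and
Scarsini~\cite{CDS} proved that loads are monotone in the demands for singleton games
and for their series-parallel compositions.

The characterization of immunity to the strong paradox for a fixed family was posed as
an open question in~\cite{FGHPZ}. It was first answered by Chen, Wang and
Yu~\cite{CWY}, whose work is the closest to ours. They consider the collections of
minimum-weight strategies for all positive weights. A single population is immune if
and only if, for every such collection, the incidence matrix with an added all-ones
column represents a series-parallel matroid. For several populations they give a
blockwise version, with a further condition on the demands. The collections to be
examined have unbounded size, involve all populations, and may be exponentially many.
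For explicitly listed strategies they conclude that immunity is in coNP.

An intermediate result of~\cite{CWY} states that immunity is equivalent to the
nonnegativity of all basic solutions of certain linear systems, one for each collection
and population. A bad face is a failure of this sign criterion, expressed in dual form.
The equivalence between immunity and the absence of bad faces should therefore be
credited to~\cite{CWY}. To be self-contained we give a short proof of it by conformal
decompositions (Lemmas~\ref{lem:sens} and~\ref{lem:paradox}). Our main contribution
is the classification of the minimal bad faces (Proposition~\ref{prop:minimal}) and
what follows from it. The idea of reading immunity off faces of small dimension comes
from~\cite{FGHPZ}, where edges suffice for the weak paradox.

\section{Nonatomic Congestion Games.}
Let $E$ be a finite set of resources and $N$ a finite nonempty set of populations.
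A \emph{family of set systems} $(E,\S_i)_{i\in N}$ consists of a nonempty set of
strategies $\S_i\subseteq 2^E$ for each $i\in N$. A \emph{model} $\M$ on this family
specifies demands $d_i>0$ and continuous nondecreasing cost functions
$c_e:\R_{\ge0}\to\R_{\ge0}$.

We write $\chi_S$ for the characteristic vector of $S\subseteq E$, and
$h(S)=\sum_{e\in S}h_e$ for $h\in\R^E$. Let $\S_i(h)$ be the set of all $S\in\S_i$ that
minimize $h(S)$, and put
\[
P_i=\conv\{\chi_S\mid S\in\S_i\},\qquad P_i(h)=\conv\{\chi_S\mid S\in\S_i(h)\}.
\]

\subsection{Wardrop Equilibria.}
The feasible load vectors of $\M$ form the Minkowski sum $\sum_i d_iP_i$. For a load
vector $x$ let $c(x)=(c_e(x_e))_{e\in E}$. We call $x$ an \emph{equilibrium} if it can
be produced with cheapest strategies only, that is, if
\[
x\in\sum_{i\in N}d_i\,P_i(c(x)).
\]
It is classical that an equilibrium exists and that $c(x)$ is the same for all
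equilibria $x$; see~\cite{Beckmann} and~\cite[Section~2]{FGHPZ}. In particular, $x$ is
unique if all costs are strictly increasing. The \emph{equilibrium cost} of population
$i$ is $\pi_i(\M)=\min_{S\in\S_i}\sum_{e\in S}c_e(x_e)$.

\subsection{The Braess Paradox.}
A model $\bar\M$ on the same family is a \emph{reduction} of $\M$ if $\bar d_i\le d_i$
for all $i\in N$ and $\bar c_e(t)\le c_e(t)$ for all $e\in E$ and $t\ge0$.

\begin{definition}[\cite{FGHPZ}]
The family $(E,\S_i)_{i\in N}$ \emph{admits the strong Braess paradox} if
$\pi_i(\bar\M)>\pi_i(\M)$ for some model $\M$, some reduction $\bar\M$ of $\M$ and some
$i\in N$. Otherwise it is \emph{immune}.
\end{definition}

\subsection{Faces and Circuits.}
Faces are always nonempty. For a polytope $F$, let $L(F)$ be the linear space parallel
to its affine hull. Let $F=\sum_{j\in N}F_j$ be a Minkowski sum of polytopes, so that
$L(F)=\sum_jL(F_j)$. The normal fan of $F$ is the common refinement of the normal fans
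of the $F_j$ (see~\cite[Chapter~7]{Ziegler}). We use this in the following forms.
\begin{itemize}
\item[(M1)] If $G$ is the face of $F$ minimizing a linear function, then $G=\sum_jG_j$,
where $G_j$ is the face of $F_j$ minimizing that function. The \emph{summands} $G_j$
depend only on $G$, and $H\subseteq G$ implies $H_j\subseteq G_j$.
\item[(M2)] The summands of an edge $D$ of $F$ are points or segments parallel to $D$,
and at least one is a segment. Every edge of $F_j$ is the summand $D_j$ of some edge
$D$ of $F$.
\item[(M3)] Within the affine space $F_j+L(F)$, the polytope $F_j$ is described by the
inequalities $\ip{p}{x}\ge\min_{u\in F_j}\ip{p}{u}$, with one inner normal $p$ for each
facet of $F$.
\end{itemize}
A \emph{positive face} of the family is a face $P(h)=\sum_jP_j(h)$ of $\sum_jP_j$ with
$h\in\R^E_{>0}$. A small perturbation of $h$ shows that every face of a positive face is
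again positive.

A \emph{relation} of $F$ is a vector $z\in L(F)^\perp$. The function $\ip{z}{\cdot}$ is
then constant on each $F_j$, and we call this constant the \emph{value} of $z$ on $F_j$.
A \emph{circuit} of $F$ is a nonzero relation with inclusion-wise minimal support. It is
\emph{mixed} if it has both a positive and a negative entry. We need two standard facts.
\begin{itemize}
\item[(C1)] Every relation $y$ is a sum of circuits $z$ that \emph{conform} to $y$, meaning
that $z_ey_e>0$ whenever $z_e\ne0$ (Rockafellar~\cite{Rockafellar}).
\item[(C2)] The restriction of $L(F)$ to a set $Z$ of coordinates is the orthogonal
complement in $\R^Z$ of the relations supported in $Z$. Hence a nonzero vector $z$ with
support $Z$ is a circuit if and only if this restriction is the hyperplane
$z^\perp\subseteq\R^Z$.
\end{itemize}

\begin{definition}
The sum $F=\sum_jF_j$ is \emph{bad} if some mixed circuit of $F$ has a nonzero value on
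some summand $F_j$.
\end{definition}

\section{A Characterization of the Strong Braess Paradox.}
We say that a collection of sets \emph{has traces} $T_1,\dots,T_k$ on $Z\subseteq E$ if
it has exactly $k$ members and their intersections with $Z$ are $T_1,\dots,T_k$.

\begin{definition}\label{def:conf}
The family $(E,\S_i)_{i\in N}$ \emph{contains} one of the configurations below if the
stated condition holds for some $h\in\R^E_{>0}$, some populations and some distinct
resources.
\begin{itemize}
\item[{\rm(B1)}] On $\{a,g\}$, the collection $\S_j(h)$ has traces $\emptyset,\ ag$, and
$\S_i(h)$ has the single trace $a$.
\item[{\rm(B2)}] On $\{a,b,g\}$, the collection $\S_j(h)$ has traces $\emptyset,\ ag,\ bg$,
and $\S_i(h)$ has the single trace $abg$.
\item[{\rm(B3)}] On $\{a,b,g\}$, the collection $\S_i(h)$ has traces $a,\ b,\ abg$.
\item[{\rm(B4)}] On $\{a,b,b',g\}$, the collection $\S_i(h)$ has traces
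$a,\ abg,\ ab'g,\ bb'g$.
\end{itemize}
\end{definition}
Nothing is required of the other populations. In each case $g$ is the resource whose
improvement does harm, and $i$ is the population that suffers.

\begin{framed}
\begin{theorem}\label{thm:main}
For every family of set systems $(E,\S_i)_{i\in N}$, the following are equivalent.
\begin{enumerate}
\item[{\rm(I)}] The family contains none of {\rm(B1)--(B4)}.
\item[{\rm(II)}] The family is immune to the strong Braess paradox.
\end{enumerate}
\end{theorem}
\end{framed}

\subsection{Proof of Theorem~\ref{thm:main}: (I) $\Rightarrow$ (II).}
There are two parts. We first show that a family without bad positive faces is immune.
We then show that an inclusion-wise minimal bad face yields one of the four
configurations.

\paragraph{A Sensitivity Result.}
The second statement of the next lemma is needed only in Section~\ref{sec:cons}.

\begin{lemma}\label{lem:sens}
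Suppose that no positive face is bad, and let $\bar\M$ be a reduction of $\M$. Then
$\pi_i(\bar\M)\le\pi_i(\M)$ for all $i\in N$. If the two models have the same strictly
increasing cost functions, then their equilibria satisfy $\bar x\le x$.
\end{lemma}
\begin{proof}
Say that a positive face $F$ \emph{carries} a model if there is $x\in\sum_jd_jF_j$ with
$F_j\subseteq P_j(c(x))$ for all $j$. Such an $x$ is an equilibrium.

Assume first that one face $F$ carries both models, with equilibria $x$ and $\bar x$.
Then $y=\bar c(\bar x)-c(x)$ is a relation of $F$, and its value on $F_i$ is
$\pi_i(\bar\M)-\pi_i(\M)$. Decompose $y$ by (C1). Let $z$ be one of the circuits, and let
$\gamma_j$ be its value on $F_j$. Then
\begin{equation}\label{eq:balance}
\ip{z}{\bar x-x}=\sum_{j\in N}(\bar d_j-d_j)\gamma_j .
\end{equation}
If $y_e>0$, then $c_e(\bar x_e)\ge\bar c_e(\bar x_e)>c_e(x_e)$, and so $\bar x_e>x_e$.
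Hence $z\ge0$ is impossible: the left side of~\eqref{eq:balance} would be positive and
the right side would not. So either $z\le0$, or $z$ is mixed and all $\gamma_j$ vanish.
In both cases $\gamma_i\le0$, and summing over the circuits gives the first statement.
Under the hypothesis of the second statement, $y$ and $\bar x-x$ have the same signs, so
the left side of~\eqref{eq:balance} is always positive. This excludes mixed circuits as
well. Thus $y\le0$ and $\bar x\le x$.

Next assume only that all costs are strictly positive. For $\tau\in[0,1]$, let $\M^\tau$
have costs $(1-\tau)c+\tau\bar c$ and demands $(1-\tau)d+\tau\bar d$. Later models on this
path are reductions of earlier ones. For a positive face $F$, let $I_F$ be the set of all
$\tau$ such that $F$ carries $\M^\tau$. These finitely many sets cover $[0,1]$, and they
are closed by compactness and continuity. Hence every $\tau$ has a neighborhood each of
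whose points lies in a common set $I_F$ with $\tau$. Call $\tau$ reachable if there is a
finite increasing sequence from $0$ to $\tau$ in which any two consecutive terms lie in a
common set $I_F$. By the previous observation, the supremum of the reachable points is
reachable and equals $1$. Now apply the first case to each step of a sequence from $0$
to $1$.

In general, add a constant $\epsilon>0$ to all cost functions of both models. As
$\epsilon\to0$, every accumulation point of equilibria is an equilibrium of the original
model, so both statements pass to the limit.
\end{proof}

\paragraph{Minimal Bad Faces.}
If the family is not immune, then it has a bad positive face by Lemma~\ref{lem:sens}.
Choose an inclusion-wise minimal one, say $P(h)$. None of its proper faces is bad, and the
vertices of its summands correspond to the collections $\S_j(h)$. So the following
proposition completes the proof of (I) $\Rightarrow$ (II). From now on we identify
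$\{0,1\}$-vectors with sets where convenient.

\begin{proposition}\label{prop:minimal}
Let $F=\sum_{j\in N}F_j$ be a Minkowski sum of $\{0,1\}$-polytopes. Suppose that $F$ is
bad and that no proper face of $F$ is bad. Then $r=\dim F$ is $1$, $2$ or $3$. Moreover,
the vertex sets of one or two summands have the traces listed in {\rm(B1)} if $r=1$, in
{\rm(B2)} or {\rm(B3)} if $r=2$, and in {\rm(B4)} if $r=3$.
\end{proposition}

For the rest of this subsection we fix such an $F$ and a mixed circuit $z$ that shows it
to be bad. Let $\gamma_j$ be the value of $z$ on $F_j$. After negating $z$ if necessary,
we fix $i\in N$ with $\gamma_i>0$. Put $J=\{e\mid z_e>0\}$. The circuits of a point have
only one nonzero entry, so $r\ge1$.

\begin{lemma}\label{lem:facets}
The circuit $z$ has exactly one negative entry $z_g$, and restriction to $J$ is injective
on $L(F)$. Every facet $G$ of $F$ has a relation $p^G$ that is not a relation of $F$, is
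supported in $J$, and satisfies $0\le p^G_e\le z_e$ for $e\in J$. It can be chosen so that
$q^G=z-p^G$ has value $0$ on all summands of $G$ whenever $x_g$ is not constant on $G$.
\end{lemma}
\begin{proof}
The vector $z$ is a relation of $G$. Write it as a sum of conforming circuits of $G$, and
let $p^G$ be the sum of the nonnegative ones. Then $p^G$ is supported in $J$ and obeys the
stated bounds. Each of the other circuits is nonpositive or mixed. Since $G$ is not bad,
their values on $G_i$ are at most $0$. As $\gamma_i>0$, we get $p^G\ne0$. The support of
$p^G$ is a proper subset of the support of $z$, so $p^G$ is not a relation of $F$. Therefore
$L(G)=\{w\in L(F)\mid\ip{p^G}{w}=0\}$.

A vector of $L(F)$ that vanishes on $J$ is thus parallel to all facets of $F$, and hence is
zero. This proves injectivity. Take any $g$ with $z_g<0$. On $L(F)$, the coordinate $g$ is
a linear function of the coordinates in $J$. So some nonzero relation is supported in
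$J\cup\{g\}$, and by minimality this set is the support of $z$.

Finally, if $x_g$ is not constant on $G$, then no circuit in the above decomposition is a
multiple of $\chi_g$. So $q^G$ is a sum of mixed circuits of $G$, and all their values
vanish.
\end{proof}

Let $Z=J\cup\{g\}$. We scale $z$ so that $z_g=-1$, and we delete all coordinates outside
$Z$. By Lemma~\ref{lem:facets}, this maps $F$ and each $F_j$ isomorphically onto its image,
so distinct vertices of $F_j$ have distinct traces on $Z$. A circuit of the image of a face
is, after padding with zeros, a circuit of that face with the same values. The hypotheses
are therefore preserved, and by (C2) we may assume
\[
F\subseteq\R^Z_{\ge0},\qquad L(F)=z^\perp,\qquad r=|J| .
\]

Call a polytope in $\R^Z$ \emph{slanted} if $x_g$ is not constant on it. Thus $F$ is
slanted. Every vertex of a slanted polytope lies on a slanted edge, and a slanted polygon
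has at least two slanted edges. Each slanted facet $G$ of $F$ is defined by one of the
inequalities $\ip{q^G}{x}\ge0$ and $\ip{q^G}{x}\le0$. Let $C\subseteq\R^Z$ be the cone
described by these inequalities. All other facets have normal $\pm\chi_g$. Since $q^G$
vanishes on every summand of $G$, we obtain from (M1) and (M3) that $F_j\subseteq C$ for
all $j$, and that
\begin{equation}\label{eq:summand}
F_j=\{x\in C\mid \ip{z}{x}=\gamma_j,\ 0\le x_g\le1\}\qquad\text{if $F_j$ is slanted.}
\end{equation}

For a slanted proper face $H$ of $F$, define the linear space
\[
\Lambda(H)=\{x\in\R^Z\mid\ip{q^G}{x}=0\text{ for all facets }G\supseteq H\}.
\]
It contains all summands of $H$, and $\ip{z}{\cdot}$ is positive on $H_i$. Hence
\begin{equation}\label{eq:Lambda}
F\cap\Lambda(H)=H,\qquad\Lambda(H)\cap z^\perp=L(H),\qquad\dim\Lambda(H)=\dim H+1 .
\end{equation}
The bounds on the facet normals enter through the following observation.

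\begin{lemma}\label{lem:split}
Let $v\in\Lambda(H)$ be nonnegative on $J$, and let $e\in J$ satisfy $v_e>0$.
\begin{enumerate}
\item[{\rm(a)}] If $v_g=0$, then $\chi_e\in\Lambda(H)$.
\item[{\rm(b)}] If $\ip{z}{v}=0$, then $\chi_e+z_e\chi_g\in\Lambda(H)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $G\supseteq H$ be a facet. In case (a), $\ip{q^G}{v}=0$ is a sum of nonnegative terms,
so $q^G_e=0$. In case (b), $\ip{p^G}{v}=0$ is a sum of nonnegative terms, so $p^G_e=0$.
Then $q^G_e=z_e$, while $q^G_g=-1$.
\end{proof}

\paragraph{Slanted Edges.}
We now determine the slanted edges of $F$.

\begin{lemma}\label{lem:edges}
Let $r\ge2$ and let $D$ be a slanted edge of $F$. Then one of the following holds.
\begin{enumerate}
\item[{\rm(a)}] There are distinct $k,l\in J$ with $z_l=1$ such that $D$ is parallel to
$\chi_l+\chi_g$ and $\Lambda(D)=\lin\{\chi_k,\chi_l+\chi_g\}$. In this case
$\gamma_j\in\{0,z_k\}$ for all $j$.
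\item[{\rm(b)}] There are $k\in J$ and $T\subseteq Z\setminus\{k\}$ with $g\in T$ and
$z(T)=z_k$ such that $\Lambda(D)=\lin\{\chi_k,\chi_T\}$ and every summand of $D$ that is
a segment equals $[\chi_k,\chi_T]$. In this case $\gamma_j\in\{0,z_k,2z_k\}$ for all $j$.
\end{enumerate}
\end{lemma}
In case (a) we say that $D$ has \emph{type} $(k,l)$. By~\eqref{eq:Lambda} there is at most
one edge of each type. In case (b) we call $D$ an \emph{exchange edge}.
\begin{proof}
By (M2), some summand of $D$ is a segment $[\chi_A,\chi_B]$ with $g\in B\setminus A$. Put
$w=\chi_B-\chi_A$. Take $u\in D_i$ and let $v=u-u_gw\in\Lambda(D)$, so that $v_g=0$. If
$e\in J$ and $w_e=1$, then $\chi_e-\chi_g$ is a mixed circuit of $D$. As $D$ is not bad, we
get $u_e=u_g$ and $v_e=0$. If $w_e\le0$, then $v_e\ge u_e\ge0$. Thus $v\ge0$. Since
$\ip{z}{v}=\gamma_i>0$, there is $k\in J$ with $v_k>0$, and we have just seen that
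$w_k\ne1$. By Lemma~\ref{lem:split}(a), $\chi_k\in\Lambda(D)$.

Put $T=B\setminus\{k\}$. Then $\chi_k$ and $\chi_T$ form a basis of $\Lambda(D)$, and
$w=\chi_T+w_k\chi_k$. Every vertex of a summand of $D$ is one of the four
$\{0,1\}$-vectors $0$, $\chi_k$, $\chi_T$, $\chi_k+\chi_T$ in $\Lambda(D)$. If $w_k=-1$,
this and $\ip{z}{w}=0$ give (b). If $w_k=0$, then $z(T)=0$, so $T$ contains some $l\in J$.
By Lemma~\ref{lem:split}(b) and~\eqref{eq:Lambda}, the vector $\chi_l+z_l\chi_g$ is a
multiple of $w$. Hence $T=\{l,g\}$ and $z_l=1$, which gives (a).
\end{proof}

\begin{lemma}\label{lem:exists}
If $r\ge2$, then $F$ has an edge of type $(a,b)$ for some $a,b\in J$.
\end{lemma}
\begin{proof}
Suppose that all slanted edges are exchange edges. Let $F_j$ be a slanted summand. By (M2),
each slanted edge of $F_j$ is a summand of an exchange edge. Lemma~\ref{lem:edges}(b) then
shows that $\gamma_j>0$ and that every nonzero $\gamma_{j'}$ is at least $\gamma_j$. So $z$
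has the same value $\gamma>0$ on all slanted summands. By~\eqref{eq:summand}, they are all
equal to one polytope $Q$.

For every slanted edge $D$ of $F$, the space $\Lambda(D)$ is spanned by two vertices of $Q$.
Every vertex of $F$ lies on such an edge, so $F\subseteq\lin Q$. Since $\gamma\ne0$, it
follows that $L(F)\subseteq(\lin Q)\cap z^\perp=L(Q)$. Thus $\dim Q=r$.

All slanted edges of $Q$ have the form $[\chi_k,\chi_T]$ with $k\notin T$ and $g\in T$. In
particular, the vertices of $Q$ with $x_g=0$ are unit vectors. Fix one of them, $\chi_k$.
All its neighbors in $Q$ have $x_k=0$, so it is the only vertex of $Q$ with $x_k=1$. Hence
$Q$ is a pyramid whose base $\{x\in Q\mid x_k=0\}$ has dimension $r-1$. This base is a
summand of the face $G$ of $F$ that minimizes $x_k$. So $G$ is a facet, and its relations
are spanned by $z$ and $\chi_k$. Then $z-z_k\chi_k$ is a circuit of $G$. It is mixed because
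$r\ge2$, and it has value $\gamma$ on the base of $Q$. Thus $G$ is bad, a contradiction.
\end{proof}

\paragraph{Bounding the Dimension.}
The bound follows by counting the two-dimensional faces around the edge just found.

\begin{lemma}\label{lem:dim}
Let $r\ge3$ and let $D$ be an edge of type $(a,b)$. Then $r=3$. If $J=\{a,b,b'\}$, then the
inequalities of $C$ that belong to the two facets containing $D$ are
\[
x_b\le x_g\qquad\text{and}\qquad x_g\le x_b+z_{b'}x_{b'} .
\]
\end{lemma}
\begin{proof}
Let $J'=J\setminus\{a,b\}$ and consider the linear map
\[
\varphi(x)=x-x_a\chi_a-x_b(\chi_b+\chi_g).
\]
Its kernel is $\Lambda(D)$, so on the affine hull of $F$ it is a projection along $D$ that
maps $D$ to $0$. Hence $\varphi(F)$ generates a pointed cone $K$ of dimension $r-1$, whose
extreme rays correspond to the two-dimensional faces $H\supseteq D$. We claim that each
extreme ray is generated by
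\begin{equation}\label{eq:rays}
\chi_e\quad\text{or}\quad\chi_e+z_e\chi_g\qquad\text{for some }e\in J'.
\end{equation}

Let $H$ be such a face. It is proper since $r\ge3$. Take $x\in H\setminus D$ and put
$v=\varphi(x)$. Then $v_a=v_b=0$, the vector $v$ is nonnegative on $J$, and
$\chi_a,\ \chi_b+\chi_g,\ v$ form a basis of $\Lambda(H)$. The only vectors of $\Lambda(H)$
that vanish at $a$ and $b$ are the multiples of $v$. If $v_g=0$, the claim now follows from
Lemma~\ref{lem:split}(a). If $v_g\ne0$, put
\[
z'=z_a\chi_a+\kappa(\chi_g-\chi_b),\qquad\text{where }\kappa=\ip{z}{v}/v_g .
\]
The linear functions given by $z'$ and $z$ agree on the three basis vectors. So $z'$ is a
relation of $H$ with value $\gamma_i>0$ on $H_i$. Restriction to $\{a,b,g\}$ is injective on
$\Lambda(H)$, and hence on the plane $L(H)$. By (C2), the only relations of $H$ supported in
$\{a,b,g\}$ are the multiples of $z'$, so $z'$ is a circuit. As $H$ is not bad, $z'$ is not
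mixed, which means $\kappa=0$. Thus $\ip{z}{v}=0$. In particular $v$ does not vanish on $J$,
and the claim follows from Lemma~\ref{lem:split}(b).

The cone $K$ has at least $r-1$ extreme rays, while $|J'|=r-2$. So for some $e=b'$ both
vectors in~\eqref{eq:rays} generate extreme rays. Let $F'$ be the face of $F$ on which all
coordinates outside $Z'=\{a,b,b',g\}$ vanish. These coordinates vanish on its summands too.
The face $F'$ contains the two-dimensional faces belonging to both rays, so $\dim F'\ge3$,
and therefore $L(F')=z^\perp\cap\R^{Z'}$. Thus the restriction of $z$ to $Z'$ is a mixed
circuit of $F'$ with value $\gamma_i$ on $F'_i$. This forces $F'=F$ and $r=3$.

Now $\varphi(x)=x_{b'}\chi_{b'}+(x_g-x_b)\chi_g$, and $K$ is generated by $\chi_{b'}$ and
$\chi_{b'}+z_{b'}\chi_g$. So the two stated inequalities hold on $F$, and their boundary
hyperplanes are the spaces $\Lambda(H)$ of the two facets $H\supseteq D$.
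\end{proof}

\paragraph{From Faces to Configurations.}
It remains to inspect three dimensions. We use that a $\{0,1\}$-vector lying in a
$\{0,1\}$-polytope is one of its vertices.

\begin{proof}[Proof of Proposition~\ref{prop:minimal}]
By Lemmas~\ref{lem:exists} and~\ref{lem:dim} we have $r\le3$.

\medskip\noindent\emph{Case $r=1$.}
Let $J=\{a\}$. Some summand is a segment. Its direction lies in $z^\perp$ and has entries in
$\{-1,0,1\}$. So $z_a=1$, and the segment has the vertices $\emptyset$ and $ag$. On $F_i$ we
have $x_a-x_g>0$, so $F_i$ has the single vertex $a$. This is (B1).

\medskip\noindent\emph{Case $r=2$.}
Let $J=\{a,b\}$, where $F$ has an edge of type $(a,b)$. Then $z_b=1$, and
$\gamma_j\in\{0,z_a\}$ for all $j$. An exchange edge would have a summand $[\chi_k,\chi_T]$
of positive value, so $z(T)=z_a$. But $g\in T\ne Z$ gives $z(T)\in\{-1,0,z_a-1\}$. So there
is no exchange edge. The polygon $F$ therefore has exactly two slanted edges, of types
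$(a,b)$ and $(b,a)$, and $z_a=1$. The $\{0,1\}$-vectors of value $0$ are $\emptyset,ag,bg$,
and those of value $1$ are $a,b,abg$.

The cone $C$ is given by two inequalities, with boundaries $x_b=x_g$ and $x_a=x_g$. All
other edges of $F$ are parallel to $\chi_a-\chi_b$. Since $F$ is bounded in the directions
$\pm(\chi_a-\chi_b)$, we have
\[
C=\{x\mid x_a\le x_g,\ x_b\le x_g\}\qquad\text{or}\qquad C=\{x\mid x_a\ge x_g,\ x_b\ge x_g\}.
\]
In the first case, the only $\{0,1\}$-vector of value $1$ in $C$ is $abg$. It is the single
vertex of $F_i$. A slanted summand must have value $0$, and by~\eqref{eq:summand} its
vertices are $\emptyset,ag,bg$. This is (B2). In the second case, the only $\{0,1\}$-vector
of value $0$ in $C$ is $\emptyset$. A slanted summand must have value $1$, and
by~\eqref{eq:summand} its vertices are $a,b,abg$. This is (B3).

\medskip\noindent\emph{Case $r=3$.}
Let $D$ be an edge of type $(a,b)$ and let $J=\{a,b,b'\}$. By Lemma~\ref{lem:dim}, $D$ lies
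in two facets $G$ and $G'$ with
\[
\Lambda(G)=\{x\mid x_b=x_g\},\qquad\Lambda(G')=\{x\mid x_g=x_b+z_{b'}x_{b'}\}.
\]
The polygon $G'$ has a slanted edge $D'\ne D$. The only unit vector in $\Lambda(G')$ is
$\chi_a$, so Lemma~\ref{lem:edges} holds for $D'$ with $k=a$. On $G'$ we have
$\ip{z}{x}=z_ax_a$, so $x_a$ is constant there and $D'$ is not an exchange edge. Hence $D'$
has type $(a,b')$, and $z_{b'}=1$. The polygon $G$ has an edge that is not parallel to $D$.
Its direction $w\in\{-1,0,1\}^Z$ satisfies $z_aw_a+w_{b'}=0$ and $(w_a,w_{b'})\ne(0,0)$.
Hence $z_a=1$, and $\gamma_j\in\{0,1\}$ for all $j$.

Lemma~\ref{lem:dim}, applied to $D$ and to $D'$, shows that
$\max\{x_b,x_{b'}\}\le x_g\le x_b+x_{b'}$ on $C$. So every vertex of a summand is among
\[
\emptyset,\ bg,\ b'g\quad(\text{value }0),\qquad\qquad
a,\ abg,\ ab'g,\ bb'g\quad(\text{value }1).
\]
The coordinate $x_a$ is not constant on $F$, hence not constant on some summand $F_j$. This
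summand has value $1$, and its only vertex with $x_a=0$ is $bb'g$. In particular
$\chi_{bb'g}\in C$. Moreover, $D$ has a summand $[0,\chi_{bg}]$ or $[\chi_a,\chi_{abg}]$, and
$D'$ has a summand $[0,\chi_{b'g}]$ or $[\chi_a,\chi_{ab'g}]$.

Suppose that all slanted summands of $F$ have value $0$. Then $\chi_{bg},\chi_{b'g}\in C$,
and by~\eqref{eq:summand} each slanted summand is the triangle with vertices
$\emptyset,bg,b'g$. The face of $F$ that minimizes $x_a$ has both this triangle and the
point $\chi_{bb'g}$ as summands. It is thus a facet, and its mixed circuit $z-\chi_a$ has
value $1$ on that point. This contradicts the minimality of $F$.

So some slanted summand has value $1$, and it contains $\chi_a$. As $C$ is a convex cone that
contains $\chi_a$ and one of $\chi_{bg},\chi_{abg}$, it contains $\chi_{abg}$. In the same way
it contains $\chi_{ab'g}$. By~\eqref{eq:summand}, the vertices of this summand are
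$a,abg,ab'g,bb'g$. This is (B4).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}: (II) $\Rightarrow$ (I).}
We first perturb the weights so that the populations outside the configuration do not
interfere. We then turn the resulting bad face into a paradox.

\begin{lemma}\label{lem:perturb}
A family that contains one of {\rm(B1)--(B4)} has a bad positive face.
\end{lemma}
\begin{proof}
Take $h,i,j$ from Definition~\ref{def:conf}, with $j=i$ for (B3) and (B4). Let $Z$ be the set
on which the traces are prescribed, and put $z=\chi_{Z\setminus\{g\}}-\chi_g$ and
$L_0=L(P_j(h))$. In all four cases, the listed traces show that $L_0$ restricts to
$z^\perp\subseteq\R^Z$ and that $z(S)=1$ for $S\in\S_i(h)$.

We have $h\in L_0^\perp$. Choose $h'\in L_0^\perp$ close to $h$ and not orthogonal to any of
the finitely many vectors in $\{-1,0,1\}^E\setminus L_0$. Then $h'>0$, $\S_j(h')=\S_j(h)$ and
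$\S_i(h')=\S_i(h)$. Any two sets of equal $h'$-weight differ by a vector of $L_0$, so
$L(P(h'))=L_0$. By (C2), $z$ is a mixed circuit of $P(h')$, and its value on $P_i(h')$ is $1$.
\end{proof}

\begin{lemma}\label{lem:paradox}
If some positive face is bad, then there are a model $\M$ and a reduction $\bar\M$ with the
same demands such that $\sum_jd_j\pi_j(\bar\M)>\sum_jd_j\pi_j(\M)$. In particular, the family
admits the strong Braess paradox.
\end{lemma}
\begin{proof}
Let $F=P(h)$ with $h>0$ have a mixed circuit $z$ with values $\gamma_j$, where $\gamma_i>0$.
Choose positive demands with $\sum_jd_j\gamma_j>0$, and let $x$ lie in the relative interior
of $\sum_jd_jF_j$. Since $z$ is mixed, (C2) gives a vector $w\in L(F)$ that is positive on the
support of $z$. Fix $\epsilon>0$ with $\bar x=x+\epsilon w\in\sum_jd_jF_j$. For small
$\delta>0$, the vector $\bar h=h+\delta z$ is positive and satisfies $\S_j(\bar h)=\S_j(h)$ for
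all $j$.

If $z_e>0$, let $c_e=\bar c_e$ be the affine function with $c_e(x_e)=h_e$ and
$c_e(\bar x_e)=\bar h_e$. It is increasing, and it is positive on $\R_{\ge0}$ if $\delta$ is
small. If $z_e\le0$, let $c_e$ and $\bar c_e$ be the constants $h_e$ and $\bar h_e\le h_e$.
Then $x$ and $\bar x$ are equilibria of the two models, and
$\pi_j(\bar\M)-\pi_j(\M)=\delta\gamma_j$ for all $j$.
\end{proof}

The two lemmas prove (II) $\Rightarrow$ (I), and with it Theorem~\ref{thm:main}.

\section{Recognizing Immune Set Systems.}\label{sec:cons}
Each configuration involves at most two populations, so Theorem~\ref{thm:main} gives the
following at once.

\begin{corollary}\label{cor:pairs}
A family $(E,\S_i)_{i\in N}$ is immune to the strong Braess paradox if and only if
$(E,\S_i)_{i\in N'}$ is immune for every $N'\subseteq N$ with $1\le|N'|\le2$. A single set
system is immune if and only if it contains neither {\rm(B3)} nor {\rm(B4)}.
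\end{corollary}

For instance, a single population whose strategies have at most two elements is always
immune. In general one can search for the configurations directly.

\begin{framed}
\begin{theorem}\label{thm:poly}
Given the lists of strategies, immunity to the strong Braess paradox can be decided in
polynomial time. With $s=\sum_{i\in N}|\S_i|$, it suffices to test $O(s^4)$ linear systems for
feasibility, each with $|E|$ variables, at most $s+|E|$ constraints, and coefficients in
$\{-1,0,1\}$.
\end{theorem}
\end{framed}
\begin{proof}
For each configuration, enumerate the ordered choices of its three or four strategies from
one or two populations. There are $O(s^4)$ choices. The configuration asks for up to four
resources, each lying in a prescribed subset of the chosen strategies, and these subsets are
distinct. One pass through $E$ decides whether such resources exist.

It remains to decide whether some $h>0$ satisfies $\S_j(h)=\mathcal A_j$ for each population
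$j$ involved, where $\mathcal A_j$ is the set of its chosen strategies. Fix
$A_j\in\mathcal A_j$. After scaling $h$, this is the feasibility of
\[
h_e\ge1\ \ (e\in E),\qquad
h(S)=h(A_j)\ \ (S\in\mathcal A_j),\qquad
h(S)\ge h(A_j)+1\ \ (S\in\S_j\setminus\mathcal A_j).
\]
By Theorem~\ref{thm:main}, the family is immune exactly if no choice passes both tests.
\end{proof}

\subsection{Total Cost and Monotone Loads.}
The same test decides two other properties. The second one is the monotonicity studied
in~\cite{CDS}, here required for all strictly increasing costs.

\begin{corollary}\label{cor:loads}
Statements {\rm(I)} and {\rm(II)} of Theorem~\ref{thm:main} are equivalent to each of the
following.
\begin{enumerate}
\item[{\rm(III)}] No reduction of any model increases the total cost $\sum_id_i\pi_i$.
\item[{\rm(IV)}] For all strictly increasing cost functions, the equilibrium load of every
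resource is nondecreasing in every demand.
\end{enumerate}
\end{corollary}
\begin{proof}
If the family is immune, then no positive face is bad by Lemma~\ref{lem:paradox}, and
Lemma~\ref{lem:sens} gives (III) and (IV). Otherwise some positive face is bad by
Lemma~\ref{lem:sens}, and (III) fails by Lemma~\ref{lem:paradox}.

To refute (IV) in this case, take $F,h,z,i,d,x$ from the proof of Lemma~\ref{lem:paradox}, and
let $J=\{e\mid z_e>0\}$. By (C2), some $y^0\in F_i+L(F)$ vanishes on $J$. Put $\sigma_e=1$ for
$e\in J$ and $\sigma_e=\eta>0$ otherwise, and let $y$ minimize $\sum_e\sigma_ey_e^2$ over
$F_i+L(F)$. Then $(\sigma_ey_e)_{e\in E}$ is a relation of $F$, and
$\sum_{e\in J}y_e^2\le\eta\|y^0\|^2$. Since $\ip{z}{y}=\gamma_i>0$, for small $\eta$ there is a
resource $g$ with $y_g<0$.

Let $c_e(t)=h_e+\delta\sigma_e(t-x_e)$, with $\delta>0$ so small that these costs are positive.
Then $x$ is the equilibrium. Increase $d_i$ by a small $\epsilon>0$. The vector $x+\epsilon y$
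lies in $\epsilon F_i+\sum_jd_jF_j$. Its cost vector differs from $h$ by a small relation of
$F$, so the cheapest strategies do not change. Hence $x+\epsilon y$ is the new equilibrium, and
the load of $g$ has decreased.
\end{proof}

\begin{remark}
The matroid condition of~{\rm\cite{FGHPZ}} arises as a special case. Add, for each resource
$e$, a population whose only strategy is $\{e\}$, so that every resource cost is the cost of a
population. The enlarged family contains {\rm(B1)} if and only if $\S_j(h)=\{A,B\}$ with
$|A\setminus B|\ge2$ for some $j$ and some $h>0$. Each of {\rm(B2)--(B4)} has such a pair as an
edge of its simplex. So the enlarged family is immune if and only if all bounded edges of the
polyhedra $P_j+\R^E_{\ge0}$ have directions $\chi_e-\chi_f$. As shown
in~{\rm\cite[Section~3.2]{FGHPZ}}, this says that the minimal sets of each $\S_j$ are the bases
of a matroid.
\end{remark}

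\subsection{Tightness of the Characterization.}

\begin{proposition}\label{prop:needed}
For each of {\rm(B1)--(B4)} there is a family that contains this configuration and none of the
other three.
\end{proposition}
\begin{proof}
Consider the families
\begin{align*}
&(1)\quad\S_1=\{a\},\ \ \S_2=\{f,ag\}; &&(2)\quad\S_1=\{abg\},\ \ \S_2=\{f,ag,bg\};\\
&(3)\quad\S_1=\{af,bf,abg\}; &&(4)\quad\S_1=\{af,abg,ab'g,bb'g\}.
\end{align*}
Weight $2$ on $f$ and weight $1$ elsewhere show that they contain (B1), (B2), (B3) and (B4),
respectively. Counting populations and strategies leaves three things to check. Family (2)
does not contain (B1), because the difference of any two sets of $\S_2$ is either contained in
$abg$ or disjoint from it. It does not contain (B3), because the sets of $\S_2$ have at most
two elements. Finally, (B3) needs strategies $S,A,B$ such that $S\setminus A$ and
$S\setminus B$ intersect and neither contains the other. In family (4) the differences are
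$bg,b,a$ for $S=abg$, they are $b'g,b',a$ for $S=ab'g$, and they are $bb'g,b',b$ for $S=bb'g$.
The set $af$ is too small. So (B3) does not occur.
\end{proof}

In particular, the bound of three in Proposition~\ref{prop:minimal} is attained, and the pairs
in Corollary~\ref{cor:pairs} cannot be replaced by single populations. The last check also
shows that any three of the strategies~\eqref{eq:tetra} form an immune system, as claimed in
Section~\ref{sec:example}.

The weights in Definition~\ref{def:conf} cannot be dropped. The three-element subsets of a
five-element set are the bases of a matroid, and hence immune, although three of them have the
traces in (B3). One might instead hope for finitely many excluded minors, as for networks.
Here a \emph{minor} of a set system arises by deleting resources, which discards the strategies
that use them, and by contracting resources, which removes them from all strategies. The
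degenerate projective planes, familiar from Lehman's work on clutters~\cite{Lehman}, rule this
out.

\begin{proposition}\label{prop:minors}
For every $n\ge3$, the set system with strategies $\{1,\dots,n\}$ and
$\{0,1\},\dots,\{0,n\}$ admits the strong Braess paradox, while all its nonempty proper minors
are immune.
\end{proposition}
\begin{proof}
Let $h_0=2n-3$, $h_1=h_2=1$ and $h_e=2$ for $e\ge3$. The strategies of minimum weight are
$\{0,1\}$, $\{0,2\}$ and $\{1,\dots,n\}$. They form (B3) on $\{1,2,3\}$.

For positive weights, a strategy of minimum weight is inclusion-wise minimal. So (B3) and (B4)
both need a minimal strategy $S$ with $|S|\ge3$ that meets another minimal strategy. In a
minor, $S$ must be what remains of $\{1,\dots,n\}$. Thus none of $1,\dots,n$ is deleted. Nor is
$0$ deleted, since another strategy survives. If $0$ is contracted, then $S$ is not minimal.
If $0$ is kept and another resource is contracted, then the only other minimal strategy is
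$\{0\}$, which does not meet $S$. So no proper minor contains (B3) or (B4).
\end{proof}

\section{Conclusions}
Immunity to the weak Braess paradox is a property of the edges of the polytope of load
vectors~\cite{FGHPZ}. We have shown that immunity to the strong paradox is a property of its
faces of dimension at most three, and that exactly four configurations have to be excluded.
This reduces the question to pairs of populations and makes it decidable in polynomial time.

Two questions remain open. First, our algorithm needs the lists of strategies, and we do not
know the complexity for compactly described systems such as matchings or Steiner trees.
Second, Proposition~\ref{prop:minors} excludes a finite list of minors, but it leaves room for
an exchange axiom that describes the immune families without reference to weights.

\end{document}
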